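\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Conjugate surfaces with distinct real cohomology algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Charles's theorem that a smooth projective variety over a number field can have non-isomorphic real cohomology algebras at two complex embeddings. The example is a surface over $\Q(e^{2\pi i/5})$: a very ample divisor in the cube of the curve $y^2=x^5+1$. The proof uses no blow-ups and only multiplies classes of degree one.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety and $\sigma$ an automorphism of $\C$. Applying $\sigma$ to the equations of $X$ gives the conjugate variety $X^\sigma$. By comparison with \'etale cohomology, $X$ and $X^\sigma$ have isomorphic cohomology algebras over $\Q_l$ for every prime $l$. They need not be homeomorphic, as Serre \cite{Se} showed using the fundamental group; see \cite{Ab,SZ} for examples of other kinds. Grothendieck asked whether their rational cohomology algebras can differ, and Reed \cite{Re} asked the same about their rational homotopy types.

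Charles \cite{Ch} answered both questions by proving that even the real cohomology algebras can differ. His varieties have dimension at least $12$. Following Voisin \cite{V}, he blows up five subvarieties of a product $A\times A\times\PP^N$, with $A$ an abelian surface, so that the cohomology algebra records endomorphisms and a polarization of $A$. Schreieder \cite{Sch} obtained simply connected examples in every dimension at least $4$, again starting from five blow-ups. Hu and Zhang \cite{HZ} recently used the same method for a related problem in positive characteristic. In all these arguments, much of the work goes into identifying the exceptional classes inside the abstract algebra.

We prove Charles's theorem without this method, in the following sharper form. As in \cite{Ch}, isomorphisms of cohomology algebras are understood to be graded.

\begin{thm}\label{intro}
There exist a smooth projective surface over a number field $K$ and two embeddings of $K$ in $\C$ such that the resulting complex surfaces have non-isomorphic real cohomology algebras.
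\end{thm}

Dimension $2$ is the least possible, since the cohomology algebra of a curve depends only on its genus. We know of no earlier example of dimension less than $4$.

The idea is that cup products on a very ample divisor in $C\times C\times C$ remember the class of the divisor. That class contains a correspondence between each pair of factors. Going once around the three factors produces an endomorphism $T$ of $H^1(C,\R)$, and we ask whether the quadratic form $u\mapsto u\cup Tu$ is definite. Beyond Bertini's theorem and the K\"unneth formula, the only tool is the Lefschetz hyperplane theorem.

Several ingredients have precedents. Storing an endomorphism in a cohomology algebra is Voisin's idea. Playing it against a polarization, so as to obtain a sign that conjugation can change, is Charles's. Eigenvalues that are roots of unity, and the use of ample divisors to lower the dimension, appear in \cite{Sch}. Detecting maps to curves by vanishing products of one-forms goes back to Castelnuovo and de Franchis; see \cite{Ca}. What we add is the triangle of correspondences, which replaces the blow-ups.

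Theorem \ref{intro} is proved in Sections \ref{statement} and \ref{proofs}. Section \ref{original}, which is not needed for it, shows that the same invariant also gives a short proof for Charles's own varieties.

\section{Statement of the theorem}\label{statement}

Let $\zeta=e^{2\pi\sqrt{-1}/5}$ and $K=\Q(\zeta)\subset\C$. Let $C$ be the smooth projective curve of genus $2$ with affine equation $y^2=x^5+1$. The curve and its unique point at infinity $\infty$ are defined over $\Q$, and the automorphism $f(x,y)=(\zeta x,y)$ is defined over $K$.

Write $(c_1,c_2,c_3)$ for a point of $C^3$, with indices read modulo $3$. For integers $r$ and $n\geq 0$, consider the divisor
$$D_r=\sum_{i=1}^3\{c_i=f^r(c_{i+1})\}+n\sum_{i=1}^3\{c_i=\infty\}.$$
The second sum is ample, so we can fix $n$ such that $D_1$ is very ample. By Bertini's theorem, the linear system $|D_1|$ has a smooth member $X$ defined over the infinite field $K$. We regard $X$ as a complex surface.

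If $\sigma$ is an automorphism of $\C$ with $\sigma(\zeta)=\zeta^r$, then $f^\sigma=f^r$. Hence $X^\sigma$ is a smooth very ample divisor in $|D_r|$. The following statement implies Theorem \ref{intro}.

\begin{thm}\label{main}
If $\sigma(\zeta)=\zeta^{2}$ or $\zeta^{-2}$, then the graded algebras $H^*(X,\R)$ and $H^*(X^\sigma,\R)$ are not isomorphic.
\end{thm}

\section{Proof of the theorem}\label{proofs}

From now on cohomology has real coefficients. Put $V=H^1(C)$, and for $s\in\Z$ define a quadratic form on $V$ by
$$q_s(u)=\int_C u\cup (f^s)^*u.$$
Proposition \ref{sign} says when $q_s$ is definite, and Proposition \ref{recover} shows that the cohomology algebra detects this.

\subsection{A sign computation}

Let $g$ be a holomorphic self-map of a compact Riemann surface. Suppose that the holomorphic one-forms have a basis $(\omega_m)$ with $g^*\omega_m=\lambda_m\omega_m$ and $\int\omega_m\wedge\bar\omega_l=0$ for $m\neq l$. Every real class of degree one is uniquely of the form $u=\sum(z_m\omega_m+\bar z_m\bar\omega_m)$ with $z_m\in\C$. Expanding the product gives
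\begin{equation}\label{form}
\int u\cup g^*u=-2\sum_m \operatorname{Im}(\lambda_m)\,|z_m|^2\,\|\omega_m\|^2,
\end{equation}
where $\|\omega_m\|^2=\sqrt{-1}\int\omega_m\wedge\bar\omega_m>0$.

\begin{prop}\label{sign}
The form $q_s$ is definite if $s\equiv\pm1\pmod 5$, and indefinite if $s\equiv\pm2\pmod 5$.
\end{prop}

\begin{proof}
The forms $\omega_1=dx/y$ and $\omega_2=x\,dx/y$ are a basis of the holomorphic one-forms on $C$, and $f^*\omega_m=\zeta^m\omega_m$. Pullback by $f$ preserves integrals and multiplies $\omega_1\wedge\bar\omega_2$ by $\zeta^{-1}$, so $\int\omega_1\wedge\bar\omega_2=0$. Thus \eqref{form} applies to $g=f^s$, with eigenvalues $\zeta^s$ and $\zeta^{2s}$. Their imaginary parts have the same sign for $s\equiv\pm1$ and opposite signs for $s\equiv\pm2$.
\end{proof}

\subsection{Reading the form in the cohomology algebra}

\begin{prop}\label{recover}
Let $S\in|D_r|$ and $S'\in|D_{r'}|$ be smooth very ample divisors with $H^*(S)\simeq H^*(S')$. Then $q_{3r}$ is definite if and only if $q_{3r'}$ is.
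\end{prop}

\begin{proof}
By the Lefschetz hyperplane theorem \cite[\S7]{Mi}, the restriction map $H^p(C^3)\to H^p(S)$ is bijective for $p\leq1$ and injective for $p=2$. So $S$ is connected and
$$H^1(S)=V_1\oplus V_2\oplus V_3,$$
where $V_i$ is the pullback of $V$ by the $i$-th projection, and products of two classes of degree one can be computed on $C^3$. Write $u_i\in V_i$ for the pullback of $u\in V$, and $e_i\neq0$ for the pullback of the class of a point. Then $u_iv_i=(\int_Cu\cup v)\,e_i$, so $V_i\cdot V_i=\R e_i$.

\paragraph{The three factors.}
For $a\in H^1(S)$, let $\Ann(a)=\{b\in H^1(S): ab=0\}$. We claim that
\begin{equation}\label{union}
V_1\cup V_2\cup V_3=\{a\in H^1(S):\dim\Ann(a)\geq2\}.
\end{equation}
If $a\in V_i$, then $\Ann(a)$ contains a hyperplane of the four-dimensional space $V_i$. Otherwise $a=(a_1,a_2,a_3)$ has two nonzero components, say $a_1$ and $a_2$. If $b=(b_1,b_2,b_3)$ satisfies $ab=0$, the K\"unneth formula gives
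$$a_1\otimes b_j=b_1\otimes a_j\qquad(j=2,3).$$
The case $j=2$ shows that $b_1=\lambda a_1$ for some $\lambda\in\R$, and then $b_j=\lambda a_j$ for $j=2,3$. So $\Ann(a)=\R a$, which proves \eqref{union}. The $V_i$ are the maximal linear subspaces of their union. Hence the algebra determines them up to order.

\paragraph{Passing from one factor to another.}
Let $(i,j,k)$ be any ordering of the indices, and write $j=i+\varepsilon$ with $\varepsilon=\pm1$. We show that for each $a\in V_i$ there is a unique $t_{ij}(a)\in V_j$ such that
\begin{equation}\label{transport}
\bigl(a-t_{ij}(a)\bigr)\cdot V_j\cdot V_k\cdot V_k=0\quad\text{in }H^4(S).
\end{equation}
The class $e_k$ is represented on $C^3$ by a general slice $\{c_k=\mathrm{const}\}\simeq C\times C$. On this slice, $D_r$ cuts out the graph $\{c_i=f^{\varepsilon r}(c_j)\}$ and $n+1$ fibres of each projection, counted with multiplicity. Integrating over these curves, we find for all $u,v,w\in V$
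$$\int_S(u_i-w_j)\,v_j\,e_k=\int_C\bigl((f^{\varepsilon r})^*u-w\bigr)\cup v-(n+1)\int_Cw\cup v.$$
Indeed, the first term comes from the graph, the second from the fibres on which $c_i$ is constant, and the fibres on which $c_j$ is constant contribute nothing. By Poincar\'e duality on $C$, this vanishes for all $v$ exactly when $(n+2)w=(f^{\varepsilon r})^*u$. So \eqref{transport} has the unique solution
$$t_{ij}(u_i)=\frac1{n+2}\bigl((f^{\varepsilon r})^*u\bigr)_j.$$

\paragraph{Going around the triangle.}
Let $T=t_{ki}\circ t_{jk}\circ t_{ij}:V_i\to V_i$. Since $k=j+\varepsilon$ and $i=k+\varepsilon$ modulo $3$, the last formula applies three times with the same $\varepsilon$ and gives
$$u_i\cdot T(u_i)=(n+2)^{-3}\,q_{3\varepsilon r}(u)\,e_i.$$
We have $q_{-s}=-q_s$, because $f$ preserves integrals. Therefore, whichever ordering was chosen,
$$q_{3r}\text{ is definite}\iff a\cdot T(a)\neq0\ \text{ for all nonzero }a\in V_i.$$
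By \eqref{union} and \eqref{transport}, the condition on the right is expressed in terms of the graded algebra alone. It is therefore the same for $S$ and $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $X\in|D_1|$ and $X^\sigma\in|D_{\pm2}|$. By Proposition \ref{sign}, $q_3$ is indefinite and $q_{\pm6}$ is definite. Now apply Proposition \ref{recover}.
\end{proof}

\paragraph{Remark.}
The proof only involves the subalgebra generated by $H^1$, which is unchanged when $X$ is replaced by $X\times\PP^m$. This gives examples in every dimension at least $2$. Note also that $X$ and $X^\sigma$ have the same fundamental group, namely $\pi_1(C)^3$, by the Lefschetz theorem.

\section{Charles's original example}\label{original}

For completeness we also prove the explicit statement \cite[Theorem 2]{Ch}. The identification of the distinguished classes below is a condensed form of the arguments of Voisin and Charles. We then conclude with a single quadratic form, as above.

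Let $k\neq k'$ be imaginary quadratic subfields of $\C$, and let $E,E'$ be elliptic curves with complex multiplication by $\mathcal O_k,\mathcal O_{k'}$. Choose nonzero purely imaginary elements $a\in\mathcal O_k$ and $a'\in\mathcal O_{k'}$. Put $A=E\times E'$, and let $\iota:A\hookrightarrow\PP^N$ be an embedding whose hyperplane class is a product polarization $\psi=\phi\oplus\phi'$. Consider the endomorphisms
$$g_1=0,\qquad g_2=\mathrm{Id},\qquad g_3=a\times0,\qquad g_4=0\times a'$$
of $A$. Writing $\Gamma$ for a graph, let $W$ be the blow-up of $M=A\times A\times\PP^N$ along
$$Z_m=\Gamma_{g_m}\times\{x_m\}\quad(1\leq m\leq4),\qquad Z_5=\{p\}\times\Gamma_\iota,$$
where the points $x_m\in\PP^N$ and $p\in A$ are chosen to make these five copies of $A$ disjoint.

\begin{thm}[Charles]
If $\sigma$ acts trivially on exactly one of $k$ and $k'$, then $H^*(W)$ and $H^*(W^\sigma)$ are not isomorphic.
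\end{thm}

\begin{proof}
Let $h$ be the hyperplane class of $\PP^N$ and $d_m$ the class of the exceptional divisor over $Z_m$. The centres have codimension $N+2$, so the blow-up formula \cite[\S7.3.3]{V1} reads
$$H^*(W)=H^*(M)\oplus\bigoplus_{m=1}^5\bigoplus_{s=1}^{N+1}H^*(Z_m)\,d_m^s.$$
Here $d_md_l=0$ for $m\neq l$, and for $\beta\in H^*(M)$ we have $\beta d_m^s=(\beta|_{Z_m})d_m^s$ and $\int_W\beta d_m^{N+2}=(-1)^{N+1}\int_{Z_m}\beta$. In particular $H^1(W)=U\oplus U$ with $U=H^1(A)$. The annihilator $F_m$ of $d_m$ in $H^1(W)$ is the kernel of restriction to $Z_m$:
$$F_m=\{(-g_m^*v,v):v\in U\}\quad(m\leq4),\qquad F_5=U\oplus0.$$
These are five distinct subspaces of dimension $4$.

\paragraph{The distinguished classes.}
Write a class of degree two as $\xi=\alpha+\nu h+\sum\lambda_md_m$ with $\alpha\in\bigwedge^2H^1(W)$. By the direct sum above and the K\"unneth formula, its annihilator in $H^1(W)$ is the intersection of the annihilators of its terms. That of $h$ is zero. That of a nonzero $\alpha$ has dimension at most $2$, since independent one-forms annihilating $\alpha$ have a product dividing $\alpha$. So the nonzero multiples of the $d_m$ are exactly the classes with four-dimensional annihilator.

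If $\xi^{N+1}=0$, the coefficients of $d_m^{N+1}$ and of $h^N$ give $\lambda_m=0$ and $\nu^N\alpha=0$. So $\R h$ is the only line outside $\bigwedge^2H^1(W)$ on which $\xi^{N+1}$ vanishes. Next, $d_5$ is the only $d_m$ with $hd_m\neq0$. Finally, for distinct $m,l\leq4$, the space $F_m\cap F_l\simeq\ker(g_m^*-g_l^*)$ is nonzero only for the pairs $\{1,3\}$ and $\{1,4\}$. The algebra thus determines $\R h$, $\R d_5$, $F_5$, $F_1$, $F_2$ and the unordered pair $\{F_3,F_4\}$.

\paragraph{The quadratic form.}
Identify $H^1(W)/F_5$ with $U$. For $m\leq4$, let $s_m:U\to F_m$ be the inverse of the projection. Then $(s_m-s_1)(v)=(-g_m^*v,0)$, so $s_2-s_1$ is an isomorphism onto $F_5$, and the algebra determines the endomorphism
$$(s_2-s_1)^{-1}\circ(s_3+s_4-2s_1)=g_3^*+g_4^*$$
of $U$. The product $(b,b')\mapsto bb'hd_5^{N+2}$ on $H^1(W)$ induces, up to a nonzero factor, the pairing $\int_Avv'\psi$ on $U$. So the algebra determines, up to a nonzero factor, the quadratic form on $U=H^1(E)\oplus H^1(E')$ given by
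\begin{align*}
Q(w+w')&=\int_A(w+w')\cup(g_3^*+g_4^*)(w+w')\cup\psi\\
&=\deg\phi'\int_Ew\cup a^*w+\deg\phi\int_{E'}w'\cup a'^*w'.
\end{align*}
Let $\mu\in k\setminus\R$ and $\mu'\in k'\setminus\R$ be the eigenvalues of $a$ and $a'$ on the regular one-forms of $E$ and $E'$. By \eqref{form}, $Q$ is definite if and only if $\operatorname{Im}\mu$ and $\operatorname{Im}\mu'$ have the same sign.

The variety $W^\sigma$ is obtained by the same construction from the conjugate data, for which the eigenvalues are $\sigma(\mu)$ and $\sigma(\mu')$. Exactly one of the two imaginary parts changes sign. So $Q$ is definite for exactly one of $W$ and $W^\sigma$.
\end{proof}

\begin{thebibliography}{Sch}

\bibitem[Ab]{Ab} H. Abelson, \emph{Topologically distinct conjugate varieties with finite fundamental group}, Topology 13 (1974), 161--176.

\bibitem[Ca]{Ca} F. Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. 104 (1991), 263--289.

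\bibitem[Ch]{Ch} F. Charles, \emph{Conjugate varieties with distinct real cohomology algebras}, J. reine angew. Math. 630 (2009), 125--139; arXiv:0706.3674.

\bibitem[HZ]{HZ} R. Hu and S. Zhang, \emph{Non-liftable varieties via \'etale cohomology rings}, arXiv:2607.18588.

\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[Re]{Re} D. Reed, \emph{The topology of conjugate varieties}, Math. Ann. 305 (1996), 287--309; arXiv:alg-geom/9410002.

\bibitem[Sch]{Sch} S. Schreieder, \emph{Multiplicative sub-Hodge structures of conjugate varieties}, Forum Math. Sigma 2 (2014), e1; arXiv:1304.5146.

\bibitem[Se]{Se} J.-P. Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris 258 (1964), 4194--4196.

\bibitem[SZ]{SZ} J. Shen and S. Zhang, \emph{Topology of Galois conjugate character varieties}, arXiv:2607.12154.

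\bibitem[V]{V} C. Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. 157 (2004), 329--343.

\bibitem[V1]{V1} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
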